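\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\var{\textnormal{var}}
\def\cov{\textnormal{cov}}
\def\pr{\textnormal{pr}}
\def\obs{\textnormal{obs}}
\def\sumN{\sum_{i=1}^N}
\def\sumJ{\sum_{j=1}^J}
\def\HN{H_0(\textup{Neyman})}
\def\HF{H_0(\textup{Fisher})}

\title{Studentized analysis of variance under treatment effect heterogeneity: a short randomization-based proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The studentized analysis of variance statistic in a completely randomized experiment is known to be asymptotically chi-squared under Fisher's null hypothesis, and asymptotically dominated by the same distribution under Neyman's. A short proof of this theorem of Ding and Dasgupta is given, which uses no finite population limit theorem, no covariance formula for complete randomization and no matrix inequality. One elementary bound for exchangeable variables removes both the estimated variances and the dependence between assignments, after which the domination reduces to the fact that a variance is at most a second moment. The only assumption needed is that each standardized outcome be negligible.

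\medskip
\noindent\textit{Key words}: Coupling; Exchangeability; Fisher randomization test; One-way layout; Studentization.
\end{abstract}

\section{Introduction}

The Fisher randomization test \citep{fisher1935} is exact when treatment affects no unit, but experimenters often wish to test the weaker hypothesis that all treatments have the same average outcome \citep{neyman1923}. For the one-way layout, \citet{ding2018} showed that the test based on the $F$ statistic can then reject too often, and they recommended a studentized statistic $X^2$ instead. Their main result, Theorem~3 of the arXiv version, says that $X^2$ is asymptotically chi-squared under Fisher's hypothesis and stochastically no larger under Neyman's. Its proof has four ingredients: the exact covariance matrix of the group means, a finite population central limit theorem, consistency of the sample variances, and an eigenvalue bound of \citet{schur1911} for element-wise products. The second and third come from \citet{li2017}, whose central limit theorem rests in turn on that of \citet{fraser1956} for rank statistics. The simplest proof that we know, due to \citet{wu2021}, replaces Schur's bound by an ordering of covariance matrices and keeps the other three ingredients. \citet{cohen2022} treat more general statistics, also starting from a finite population central limit theorem.

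We prove the theorem from one elementary inequality and the central limit theorem for bounded independent summands. We replace complete randomization by independent assignment, and compare with the chi-squared distribution only afterwards. The replacement is the coupling of \citet{hajek1960,hajek1961}, and we claim no credit for it. \citet{chung2013} used a related coupling for permutation tests, \citet{liu2024} proved a central limit theorem for multi-arm experiments by H\'ajek's method, and \citet{wang2022} and \citet{chen2026} applied the coupling to two arms. What we add is a shorter route through the whole theorem. The inequality that controls the coupling error also gives consistency of the sample variances; writing $X^2$ as a minimum disposes of its random weights; and a one-line variance calculation for independent terms settles both null hypotheses. The covariances of the group means under complete randomization are never computed.

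\section{Completely randomized experiment and the $X^2$ statistic}

Fix $J\ge2$. Unit $i$ has a nonrandom potential outcome $Y_i(j)$ under treatment $j$ $(i=1,\ldots,N;\ j=1,\ldots,J)$. Write
\[
\bar Y_\cdot(j)=N^{-1}\sumN Y_i(j),\qquad
\sigma_j^2=N^{-1}\sumN\{Y_i(j)-\bar Y_\cdot(j)\}^2 .
\]
Given group sizes $N_j\ge2$ with sum $N$, the assignment $W=(W_1,\ldots,W_N)$ is uniform over the vectors in $\{1,\ldots,J\}^N$ having $N_j$ entries equal to $j$ for every $j$. Let $p_j=N_j/N$, and let $W_i(j)$ indicate the event $W_i=j$. The two null hypotheses are
\[
\HF:\ Y_i(1)=\cdots=Y_i(J)\quad(i=1,\ldots,N),\qquad
\HN:\ \bar Y_\cdot(1)=\cdots=\bar Y_\cdot(J),
\]
and the first implies the second.

We observe $Y_i^\obs=Y_i(W_i)$. Let $\bar Y_\cdot^\obs(j)$ and $s_\obs^2(j)$ be the sample mean and the sample variance, with divisor $N_j-1$, in group $j$. With weights $\hat Q_j=N_j/s^2_\obs(j)$ and weighted mean $\bar Y_w^\obs=\sum_j\hat Q_j\bar Y_\cdot^\obs(j)/\sum_j\hat Q_j$, the statistic, which goes back to \citet{james1951} and \citet{welch1951}, is
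\begin{equation}\label{eq:X2}
X^2=\sumJ\hat Q_j\{\bar Y_\cdot^\obs(j)-\bar Y_w^\obs\}^2
=\min_{m\in\mathbb R}\sumJ\hat Q_j\{\bar Y_\cdot^\obs(j)-m\}^2 .
\end{equation}
We set $X^2=0$ if some sample variance vanishes; under the conditions below this event has probability tending to zero.

\section{Sampling properties of $X^2$ under the two null hypotheses}

Limits are taken along a sequence of populations and designs with $N\to\infty$. \citet{ding2018} work under the following condition.

\begin{condition}\label{cond:old}
For each $j$, the sequences $p_j$ and $\sigma_j^2$ converge to positive finite limits, $\bar Y_\cdot(j)$ converges to a finite limit, and $\max_i|Y_i(j)-\bar Y_\cdot(j)|=o(N^{1/2})$.
\end{condition}

Positivity of the limiting variances is tacit in their paper and explicit in \citet{wu2021}. Without it the condition would not restrict the outcomes, since rescaling them leaves $X^2$ unchanged. We need only one consequence of Condition~\ref{cond:old}. Define
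\[
x_i(j)=\frac{Y_i(j)-\bar Y_\cdot(j)}{N_j^{1/2}\sigma_j},\qquad
\delta=\max_{i,j}|x_i(j)| .
\]

\begin{condition}\label{cond:new}
Every $\sigma_j$ is positive, and $\delta\to0$.
\end{condition}

\begin{theorem}\label{thm:main}
Assume Condition~\ref{cond:new}, which holds in particular under Condition~\ref{cond:old}. Under $\HF$, $X^2\to\chi^2_{J-1}$ in distribution. Under $\HN$, every subsequence has a further subsequence along which
\[
X^2\to\sum_{k=1}^{J-1}\lambda_k\xi_k
\]
in distribution, where the $\xi_k$ are independent $\chi^2_1$ variables and the $\lambda_k$ are constants in $[0,1]$. Consequently, for every $a>0$,
\begin{equation}\label{eq:dom}
\limsup_{N\to\infty}\pr(X^2\ge a)\le\pr(\chi^2_{J-1}\ge a).
\end{equation}
\end{theorem}

\begin{remark}
The mechanism is visible when units are assigned independently. Each unit contributes to exactly one group total, so its contributions to two different totals have product zero. After standardization, the uncentred second moments of the contributions to any normalized contrast therefore add up to one. The variance of the contrast falls short of one by the sum of the squared means of the contributions, and these means vanish under $\HF$. The full proof is in the Supplementary Material below.
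\end{remark}

\citet{ding2018} state \eqref{eq:dom} with a limit in place of the upper limit. Example~\ref{eg:nolimit} shows that Condition~\ref{cond:old} alone does not make the limit exist. It does exist if the finite population correlations $\rho_{jk}$ between the $Y_i(j)$ and the $Y_i(k)$ converge, as their proof implicitly assumes.

\begin{corollary}\label{cor:limit}
Assume $\HN$ and Condition~\ref{cond:old}, and suppose that every $\rho_{jk}$ converges. Then $X^2$ converges in distribution along the whole sequence, and the upper limit in \eqref{eq:dom} is a limit.
\end{corollary}

\section{Type I error of the Fisher randomization test using $X^2$}

The randomization test holds the observed outcomes fixed and recomputes $X^2$ under a fresh assignment. Its $p$-value $\hat p$ is the probability that the recomputed statistic is at least the observed one. Under $\HN$ this reference distribution is itself random, so one more step is needed to pass from Theorem~\ref{thm:main} to the size of the test.

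\begin{corollary}\label{cor:frt}
Under $\HN$ and Condition~\ref{cond:old}, $\limsup_{N\to\infty}\pr(\hat p\le\alpha)\le\alpha$ for every $\alpha\in(0,1)$.
\end{corollary}

\begin{remark}
\citet{wu2021} prove almost sure convergence of the reference distribution when fourth moments are bounded. Convergence in probability is enough for Corollary~\ref{cor:frt}, and it follows from the first part of Theorem~\ref{thm:main} with no further moment assumption.
\end{remark}

\section{Discussion}

For $J=2$ there is a single weight, and under $\HN$ formula \eqref{eq:var} in the proof identifies it as the limit of
\[
1-\frac{N^{-2}\sumN\{Y_i(1)-Y_i(2)\}^2}{\sigma_1^2/N_1+\sigma_2^2/N_2}.
\]
The squared means of the independent contributions thus reproduce the unidentifiable term in the variance formula of \citet{neyman1923}.

For a general linear hypothesis of rank $r$ on the treatment means, the Wald statistic is a minimum like \eqref{eq:X2}, taken over an affine subspace. Replacing the line in our proof by a subspace of codimension $r$ gives the domination by $\chi^2_r$ obtained by \citet{wu2021}.

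Some negligibility condition is necessary: \citet{chen2026} show that the studentized test can be badly anti-conservative when a few units dominate the variation. Our argument is also purely asymptotic. Finite-sample validity under $\HN$ has been established by other methods for balanced two-arm experiments with binary outcomes \citep{sudijono2026}.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theexample}{S\arabic{example}}

\begin{center}
\LARGE Supplementary Material
\end{center}

All proofs are in \S\ref{sec:proofs}, and \S\ref{sec:example} explains why \eqref{eq:dom} has an upper limit.

\section{Proofs}\label{sec:proofs}

We use the Lindeberg--Feller theorem \citep[Proposition~2.27]{vdv1998} in the following special case. Consider a sequence of sums of independent random vectors of fixed dimension, in which the norms of the summands are bounded by constants tending to zero. If the sums have mean zero and their covariance matrices converge to a possibly singular matrix $\Sigma$, then they converge in distribution to $\mathcal N(0,\Sigma)$.

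The two lemmas below are simple forms of the second-moment bound and the coupling in \citet{hajek1960,hajek1961}.

\begin{lemma}\label{lem:exch}
If $\zeta_1,\ldots,\zeta_N$ are exchangeable and square integrable, and the constants $c_1,\ldots,c_N$ sum to zero, then $E\{(\sum_ic_i\zeta_i)^2\}\le2E(\zeta_1^2)\sum_ic_i^2$.
\end{lemma}

\begin{proof}
Since $\sum_{i\ne i'}c_ic_{i'}=-\sum_ic_i^2$, the left-hand side equals $\{E(\zeta_1^2)-E(\zeta_1\zeta_2)\}\sum_ic_i^2$, and $|E(\zeta_1\zeta_2)|\le E(\zeta_1^2)$.
\end{proof}

\begin{lemma}\label{lem:couple}
Let $B_1,\ldots,B_N$ be independent with $\pr(B_i=j)=p_j$, and let $B_i(j)$ indicate the event $B_i=j$. A completely randomized assignment $W$ can be constructed so that the pairs $(W_i,B_i)$ are exchangeable and $E[\{W_1(j)-B_1(j)\}^2]\le N_j^{1/2}/N$ for every $j$.
\end{lemma}

\begin{proof}
Put unit $i$ in group $B_i$, so that group $j$ has a binomial size $M_j$ with mean $N_j$ and variance at most $N_j$. From each group with $M_j>N_j$ remove $M_j-N_j$ units chosen uniformly at random, and distribute the removed units uniformly at random over the vacancies in the other groups. Call the result $W$. The rule treats all units alike, so the pairs $(W_i,B_i)$ are exchangeable. In particular $W$ is exchangeable with group sizes $N_j$, and hence completely randomized. No group both gains and loses units, so $\sum_i\{W_i(j)-B_i(j)\}^2=|M_j-N_j|$, which has expectation at most $N_j^{1/2}$.
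\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\HN$, with common mean $\mu$; this covers $\HF$. By definition,
\begin{equation}\label{eq:norm}
\sumN x_i(j)=0,\qquad p_j\sumN x_i(j)^2=1,
\end{equation}
and the second identity gives $N_j\ge\delta^{-2}\to\infty$. Take $W$ and $B$ from Lemma~\ref{lem:couple}, and define
\[
Z_j=\sumN W_i(j)x_i(j),\qquad Z_j^*=\sumN B_i(j)x_i(j),\qquad V_j=\sumN W_i(j)x_i(j)^2 .
\]

First, we apply Lemma~\ref{lem:exch} three times:
\begin{equation}\label{eq:three}
\begin{aligned}
E(Z_j^2)&\le2, &&\zeta_i=W_i(j), &&c_i=x_i(j);\\
E\{(Z_j-Z_j^*)^2\}&\le2N_j^{-1/2}, &&\zeta_i=W_i(j)-B_i(j), &&c_i=x_i(j);\\
E\{(V_j-1)^2\}&\le2\delta^2, &&\zeta_i=W_i(j), &&c_i=x_i(j)^2-N_j^{-1}.
\end{aligned}
\end{equation}
In the last line $N_j^{-1}$ is the average of the $x_i(j)^2$, so $\sum_ic_i^2\le\sum_ix_i(j)^4\le\delta^2/p_j$. It follows that
\begin{equation}\label{eq:ratio}
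\frac{s_\obs^2(j)}{\sigma_j^2}=\frac{N_jV_j-Z_j^2}{N_j-1}\to1
\end{equation}
in probability.

Second, we reduce $X^2$ to a squared distance. Let $v\in\mathbb R^J$ have entries $v_j=N_j^{1/2}/\sigma_j$, so that $Z_j=v_j\{\bar Y_\cdot^\obs(j)-\mu\}$. Substituting $m=\mu+t$ in \eqref{eq:X2} gives
\[
X^2=\min_{t\in\mathbb R}\sumJ\frac{\sigma_j^2}{s_\obs^2(j)}(Z_j-tv_j)^2 .
\]
Let the rows of the $(J-1)\times J$ matrix $A$ be an orthonormal basis of the orthogonal complement of $v$, rotated so that $\cov(AZ^*)$ is diagonal. Then $\min_t\|Z-tv\|^2=\|AZ\|^2$, so $X^2$ lies between $\|AZ\|^2$ times the smallest and $\|AZ\|^2$ times the largest of the ratios $\sigma_j^2/s_\obs^2(j)$. By \eqref{eq:three} and \eqref{eq:ratio},
\begin{equation}\label{eq:reduce}
X^2=\|AZ\|^2+o_p(1)=\|AZ^*\|^2+o_p(1).
\end{equation}

Third, we bound the variances. For a unit vector $b$, the sum $b^\T Z^*=\sum_ib_{B_i}x_i(B_i)$ has independent terms. By \eqref{eq:norm}, their means add up to zero and their second moments add up to $\sum_jb_j^2=1$. Therefore
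\begin{equation}\label{eq:var}
\var(b^\T Z^*)=1-\sumN\Big\{\sumJ b_jp_jx_i(j)\Big\}^2\le1 .
\end{equation}
Under $\HF$ we have $p_jx_i(j)=v_j\{Y_i(1)-\mu\}/N$, so every term in braces vanishes if $b^\T v=0$. The diagonal entries $\lambda_{N,1},\ldots,\lambda_{N,J-1}$ of $\cov(AZ^*)$ thus lie in $[0,1]$, and all equal one under $\HF$.

Finally, $AZ^*$ has mean zero and is a sum of $N$ independent vectors, the $i$th having norm at most $|x_i(B_i)|\le\delta$. Every subsequence has a further subsequence on which each $\lambda_{N,k}$ converges to some $\lambda_k\in[0,1]$. There the Lindeberg--Feller theorem and \eqref{eq:reduce} give
\[
X^2\to\sum_{k=1}^{J-1}\lambda_k\xi_k
\]
in distribution. Under $\HF$ no subsequence is needed and the limit is $\sum_k\xi_k\sim\chi^2_{J-1}$. In general the limit is at most $\sum_k\xi_k$. Starting from a subsequence that attains the upper limit in \eqref{eq:dom}, and using that $[a,\infty)$ is closed, we obtain \eqref{eq:dom}.
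\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
By \eqref{eq:var}, $\cov(Z^*)=I_J-\Gamma$, where $\Gamma_{jk}=p_jp_k\sum_ix_i(j)x_i(k)=(p_jp_k)^{1/2}\rho_{jk}$. The assumptions make $\Gamma$ and $P=A^\T A=I_J-vv^\T/\|v\|^2$ converge. The eigenvalues of $P(I_J-\Gamma)P$ are the $\lambda_{N,k}$ together with a zero, so the ordered $\lambda_{N,k}$ converge and no subsequence is needed. The limit $\sum_k\lambda_k\xi_k$ has no atom at $a>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frt}]
Let $G(a)=\pr(\chi^2_{J-1}\ge a)$. Let $\omega(\epsilon)$ be the supremum of $|\pr(X^2\ge a)-G(a)|$ over all $a$ and all populations and designs that satisfy $\HF$ and $\delta\le\epsilon$. Theorem~\ref{thm:main} applies to every sequence with $\delta\to0$, and convergence to a continuous distribution function is uniform, so $\omega(\epsilon)\to0$ as $\epsilon\to0$.

The reference distribution of the test is the distribution of $X^2$ for the population in which all potential outcomes of unit $i$ equal $Y_i^\obs$. This population satisfies $\HF$. If $\bar Y_\cdot^\obs$ and $\sigma_\obs^2$ denote its mean and its variance with divisor $N$, its value of $\delta$ is
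\[
\delta^\obs=\frac{\max_i|Y_i^\obs-\bar Y_\cdot^\obs|}{\sigma_\obs\min_jN_j^{1/2}} .
\]
The numerator is at most $2\max_{i,j}|Y_i(j)-\mu|=o(N^{1/2})$. Since $N\sigma_\obs^2\ge(N_1-1)s_\obs^2(1)$, Condition~\ref{cond:old} and \eqref{eq:ratio} show that the denominator exceeds a fixed positive multiple of $N^{1/2}$ with probability tending to one. Hence $\delta^\obs\to0$ and $|\hat p-G(X^2)|\le\omega(\delta^\obs)\to0$ in probability. For $\alpha<\alpha'<1$, inequality \eqref{eq:dom} now gives
\[
\limsup_{N\to\infty}\pr(\hat p\le\alpha)\le\limsup_{N\to\infty}\pr\{X^2\ge G^{-1}(\alpha')\}\le\alpha' .
\]
Letting $\alpha'$ decrease to $\alpha$ completes the proof.
\end{proof}

\section{An Example}\label{sec:example}

\begin{example}\label{eg:nolimit}
Take $J=2$, $N$ even, $N_1=N_2=N/2$ and $Y_i(1)=(-1)^i$. Put $Y_i(2)=Y_i(1)$ when $N$ is divisible by four, and $Y_i(2)=-Y_i(1)$ otherwise. Both $\HN$ and Condition~\ref{cond:old} hold. Along the first subsequence $\HF$ holds, so $X^2\to\chi^2_1$ in distribution. Along the second, the two group means are equal for every assignment, so $X^2=0$. Hence $\pr(X^2\ge a)$ has no limit for any $a>0$, and \eqref{eq:dom} holds with equality.
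\end{example}

\end{document}
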